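\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
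\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sfp}{\mathsf{p}}

\begin{document}

\title{Mumford's Regularity Criterion for Excellent Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an excellent, normal, and henselian surface germ is regular if and only if every torsor under a finite flat group scheme over its punctured spectrum extends over the closed point. There is no hypothesis on the characteristic or on the residue field. Over perfect fields, this is the criterion of Mumford, Flenner, Esnault--Viehweg, and Liedtke--Martin--Matsumoto. We obtain it for arithmetic surfaces and over imperfect fields.

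The main step is a dichotomy for rational double points with separably closed residue field of characteristic $p>0$. Either the singularity is a linearly reductive quotient of a regular germ, or it carries a non-extendable torsor under $\ZZ/p\ZZ$ or under one fixed group scheme of length $p^2$. As a further application, we determine the two-dimensional splinters in every positive residue characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mumford's theorem}
In 1961, Mumford \cite{Mumford} proved that a point of a normal complex surface is smooth as soon as its link is simply connected. Flenner \cite{Flenner} found the algebraic form of this result: for a normal surface germ $X$ in residue characteristic zero, it suffices that the punctured spectrum $U$ has no non-trivial finite \'etale covers. The opposite implication is the purity theorem of Zariski and Nagata. So in this setting, purity characterises regularity.

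In characteristic $p>0$ there are too few \'etale covers, as the singularity $xy=z^p$ shows. Purity on regular schemes also holds for torsors under finite flat group schemes \cite{MoretBailly}, and Esnault and Viehweg \cite{EV} proposed to use these instead. They proved the converse over algebraically closed fields, up to three rational double points (RDPs) of type $E_8$. Liedtke, Martin, and Matsumoto settled these cases and obtained the criterion over every perfect field \cite[Theorem 7.11]{LMM}. They left open the case of imperfect fields \cite[Remark 7.17]{LMM}.

\subsection{The converse of purity}
Purity does not need a ground field, and neither does the question about its converse. By a \emph{surface germ} we mean $X=\Spec R$, where $(R,\mm,k)$ is an excellent, normal, and henselian local ring of dimension two. Following \cite{LMM}, a \emph{local torsor} over $X$ is a torsor over $U=X\setminus\{\mm\}$ under a finite flat $X$-group scheme.

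\begin{Question}
Let $X$ be a surface germ, all of whose local torsors extend to torsors over $X$. Is $X$ regular?
\end{Question}

We show that the answer is always yes, and that a short list of group schemes suffices. Let $\bC_p$ be the cyclic group of order $p$ and let $\BI_{120}$ be the binary icosahedral group. In Section \ref{sec: groups}, we describe a commutative group scheme
\[
 \bM\,=\,\Spec \ZZ_p[T_1,T_2]/(T_1^p+T_2,\;T_2^p+pT_1)
\]
of length $p^2$, whose special fibre is an extension of $\balpha_p$ by $\balpha_p$.

\begin{Theorem}\label{thm: main}
For a surface germ $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is regular.
\item Every local torsor over $X$ extends to $X$.
\end{enumerate}
If $R$ is complete and $k$ is separably closed of characteristic $p>0$, then it suffices to test (2) for $\bmu_\ell$, where $\ell$ runs through all primes, together with
\[
 \BI_{120}\ \text{ if }p\geq7,\qquad\qquad \bC_p\text{ and }\bM\ \text{ if }p\leq5.
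\]
\end{Theorem}

In residue characteristic zero, we quote Flenner's theorem. If $k$ is algebraically closed and $p\geq7$, then the result can also be deduced from work of Lipman \cite{Lipman} and of Carvajal-Rojas, Ma, Polstra, Schwede, and Tucker \cite{CRMPST}. The difficult cases are mixed characteristic $(0,p)$ with $p\leq5$ and imperfect residue fields. For germs over an arbitrary field, group schemes defined over that field suffice, and the criterion of \cite{LMM} in terms of F-injectivity carries over, see Corollary \ref{cor: fields}.

\subsection{Kleinian and non-Kleinian RDPs}
As in \cite{EV,LMM}, torsors under $\bmu_\ell$ reduce the problem to factorial RDPs. Over an algebraically closed field, one can then go through Artin's list \cite{ArtinRDP}. In mixed characteristic, normal forms for $p\geq7$ are given in \cite{CRMPST}, where the small primes are posed as an open problem. We do not need a complete list. Instead, we show that every RDP that is not given by one of the classical equations has a non-extendable torsor under $\bC_p$ or $\bM$.

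\begin{Definition}
Let $R$ be complete with $k$ separably closed of characteristic $p>0$. We call $X$ \emph{Kleinian} if $R\cong S/(F(x,y,z))$, where $S$ is a complete regular local ring with regular system of parameters $x,y,z$, and where $F$ and $p$ are as in Table \ref{table}.
\end{Definition}

\begin{table}[h]
\[
\begin{array}{|c|l|c|}\hline
\text{type}&F&p\\ \hline\hline
A_n\ (n\geq1)& xz+y^{n+1}&\text{all}\\
D_n\ (n\geq4)& z^2+x^2y+y^{n-1}&\geq3\\
E_6& z^2+x^3+y^4&\geq5\\
E_7& z^2+x^3+xy^3&\geq5\\
E_8& z^2+x^3+y^5&\geq7\\ \hline
\end{array}
\]
\caption{The Kleinian singularities}\label{table}
\end{table}

Recall that a ring is a \emph{splinter} if it is a direct summand, as a module, of each of its finite extensions.

\begin{Theorem}\label{thm: RDP}
Let $X$ be a complete RDP with separably closed residue field of characteristic $p>0$. Then, the following are equivalent:
\begin{enumerate}
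\item $X$ is Kleinian.
\item $X$ is the quotient of a regular germ by a finite and linearly reductive group scheme acting freely away from the closed point.
\item $R$ is a splinter.
\item Every local torsor under $\bC_p$ or $\bM$ extends to $X$.
\end{enumerate}
If $p\geq7$, then these conditions always hold.
\end{Theorem}

Over algebraically closed fields, this follows from \cite{Hara,Hashimoto,LS,LRQ,LMM}, and the last assertion is due to \cite{CRMPST} in mixed characteristic. F-regular surface singularities with imperfect residue fields have been classified by Kawakami and Sato \cite{KS}. By passing to canonical covers, we deduce from Theorem \ref{thm: RDP} a description of all two-dimensional splinters, see Corollary \ref{cor: splinters}.

\subsection{Torsors without Frobenius}
In characteristic $p$, a class $e\in H^1(U,\OO_U)$ with $e^p=e$ or $e^p=0$ gives a torsor under $\bC_p$ or $\balpha_p$. In mixed characteristic, there is no Frobenius on $U$, and there may be no group scheme over $X$ that lifts $\balpha_p$.

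\begin{Example}
Let $R=W(\overline{\FF}_p)[[x,y]]/(p^2+x^3+y^5)$ with $p\leq5$. Since $p$ is a prime element of $R$, the only group schemes of length $p$ over $R$ are $\bC_p$ and $\bmu_p$ by \cite{TateOort}. Our construction gives a local $\bM$-torsor that does not extend, see Example \ref{ex: E8}.
\end{Example}

We work on a weighted blow-up of $X$ on which $p$ vanishes to order at least $p$ along the exceptional divisor. Thus, Frobenius is available on the $p$-fold thickening of this divisor. On the blow-up, $\bC_p$ and $\bM$ have models that are kernels of isogenies between smooth group schemes. It turns out that all obstructions to constructing a torsor live on the $p$-fold thickening, and that they vanish for one of the two models. This method leaves three families of RDPs, all with imperfect residue field. For these, we write down torsors using two discriminants and a $2$-descent.

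\subsection*{Organisation}
In Section \ref{sec: torsors}, we reduce to complete germs with separably closed residue field.

In Section \ref{sec: class}, we show that a torsion-free class group forces rationality, whether or not $k$ is perfect.

In Section \ref{sec: groups}, we construct the group schemes and isogenies.

In Section \ref{sec: construction}, we construct the local torsors.

In Section \ref{sec: RDP}, we prove Theorem \ref{thm: RDP}.

In Section \ref{sec: Mumford}, we prove Theorem \ref{thm: main}.

\subsection*{Notations and Conventions}
Throughout, $X=\Spec R$ is a surface germ, $U$ is its punctured spectrum, $K$ is its function field, and $p$ is the characteristic of $k$. Finite group schemes are understood to be flat, and torsors are taken in the fppf topology. An RDP is a singular surface germ that is rational and Gorenstein.

\section{Local torsors}\label{sec: torsors}

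In this section, we give two criteria for a local torsor to extend, and we study completion and strict henselisation.

\subsection{Extending torsors}
Let $V\to U$ be a local $G$-torsor. Then, $B:=H^0(V,\OO_V)$ is a finite and reflexive $R$-module, and so it is a maximal Cohen--Macaulay module. Its rank is the length of $G$. Taking global sections of the coaction, we obtain an action of $G$ on $B$ with $B^G=R$.

\begin{Lemma}\label{lem: free}
The torsor $V$ extends to $X$ if and only if $B$ is free over $R$. In particular, it extends if $X$ is regular.
\end{Lemma}

\begin{proof}
The coordinate ring of an extension is free, so it has depth two and equals $B$. Conversely, if $B$ is free, then $B\otimes_RB\to B\otimes_R\OO(G)$ is a map of finite free modules that is bijective over $U$, hence bijective. If $R$ is regular, then maximal Cohen--Macaulay modules are free.
\end{proof}

The next lemma is a variant of results of Carvajal-Rojas \cite{CR} and Vial \cite{Vial}, and it uses their trace map.

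\begin{Lemma}\label{lem: split}
Assume that $G$ is commutative and that its Cartier dual $G^D$ has connected closed fibre. If $R\to B$ splits as a map of $R$-modules, then $V$ extends to $X$.
\end{Lemma}

\begin{proof}
The local ring $A=\OO(G^D)$ acts on $B$. Let $\tau\in A$ generate the annihilator of the augmentation ideal. Then, $\tau$ spans the socle of $A/\mm A$, and $\tau B\subseteq B^G=R$. Moreover, $\tau$ generates the $B$-module $\Hom_R(B,R)$. Indeed, this can be checked fppf-locally on $U$, where it says that $\OO(G)$ is a Frobenius algebra with respect to its invariant integral.

Thus, if $\rho\colon B\to R$ is a splitting, then there is $b\in B$ with $\tau b=\rho(1)=1$. The linear form $a\mapsto\rho(ab)$ is non-zero on the socle of $A/\mm A$, so the pairing $(a,a')\mapsto\rho(aa'b)$ on $A$ is perfect. Hence, $a\mapsto ab$ embeds $A$ as a direct summand of the $R$-module $B$. Since $B$ is torsion-free of the same rank, it is free.
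\end{proof}

\subsection{Changing the germ}
The completion $\widehat{X}$ and the strict henselisation $X^{\mathrm{sh}}$ are again surface germs, and they are regular if and only if $X$ is.

\begin{Lemma}\label{lem: descent}
\leavevmode
\begin{enumerate}
\item If $\widehat{X}$ has a local $G$-torsor that does not extend, then $X$ has a local torsor that does not extend. If $G$ is defined over $X$, then we may keep the group scheme.
\item If $X^{\mathrm{sh}}$ has a local $G$-torsor that does not extend, then $X$ has a local $\Res_{X'/X}G'$-torsor that does not extend. Here, $X'\to X$ is finite and \'etale, and $G'$ is a model of $G$ over $X'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $V$ be the given torsor, let $n$ be the length of $G$, let $B=H^0(V,\OO_V)$, and let $\qq\subset R$ be a parameter ideal. By Popescu's theorem \cite{Popescu}, $\widehat{R}$ is a filtered colimit of smooth $R$-algebras. Over one of them, say $A$, we find models of $G$, of $V$, of the module $B$, and of the identification of $B$ with the direct image of $\OO_V$ over the preimage of $U$. Since $R$ is henselian, there is an $R$-algebra map $A\to R$ that agrees with $A\to\widehat{R}$ modulo $\qq$. Specialising along it, we obtain a local torsor $V_0$ over $X$ and a finite $R$-module $B_0$ of rank $n$ that extends the direct image of $\OO_{V_0}$ and satisfies $B_0/\qq B_0\cong B/\qq B$. Now,
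\[
 \length(B_0/\qq B_0)\,=\,\length(B/\qq B)\,=\,n\cdot\length(R/\qq)
\]
is the multiplicity of $B_0$ with respect to $\qq$. Hence, $B_0$ is maximal Cohen--Macaulay and equals $H^0(V_0,\OO_{V_0})$. Like $B$, it needs more than $n$ generators, and Lemma \ref{lem: free} applies.

(2) The torsor descends to a local $G'$-torsor $V'$ over a finite \'etale local cover $X'\to X$, and $V'$ does not extend. The Weil restriction of $G'$ is finite and flat, and that of $V'$ is a torsor under it, as one sees after splitting $X'\to X$. We recover $V'$ from it by pulling back to $X'$ and pushing out along $(\Res_{X'/X}G')_{X'}\to G'$. Thus, it does not extend.
\end{proof}

\section{Class groups and rationality}\label{sec: class}

In this section, we extract the information contained in $\bmu_\ell$-torsors. For algebraically closed $k$, the following is part of Lipman's theorem \cite[Theorem 17.4]{Lipman}. We use the d\'evissage of Artin \cite{ArtinContract}, with an additional dimension count to deal with inseparable residue field extensions.

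\begin{Proposition}\label{prop: class}
Let $R$ be complete and let $k$ be separably closed of characteristic $p>0$. Assume that all local $\bmu_\ell$-torsors extend, for all primes $\ell$. Then, $R$ is factorial, and $X$ is regular or an RDP.
\end{Proposition}

\begin{proof}
By the Kummer sequence and since $\Pic(X)=0$, the group $\Cl(R)=\Pic(U)$ is torsion-free. Assume that $X$ is singular. Let $Y\to X$ be a resolution \cite{LipmanRes}, let $E$ be its reduced exceptional divisor, and set $E_n=(n+1)E$. Since the intersection matrix is negative definite, the group $\Pic^0(Y)$ of line bundles of degree zero on all components of $E$ injects into $\Pic(U)$. Thus, it is torsion-free.

For $n\geq1$, the map $\Pic(E_n)\to\Pic(E_{n-1})$ is surjective, and its kernel is a quotient of the $k$-vector space $N_n=H^1(E,\OO_E(-nE))$. By Grothendieck's existence theorem, $\Pic(Y)=\varprojlim\Pic(E_n)$. This system is eventually constant: if $Z$ is an effective divisor with support $E$ such that $-Z$ is ample, then $H^1(Z,\OO_Z(-nZ))=0$ for $n\gg0$. So the kernel of $\Pic(Y)\to\Pic(E)$ is killed by a power of $p$. It lies in $\Pic^0(Y)$, hence it is zero. Therefore, all the maps
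\[
 \Pic(Y)\,\to\,\Pic(E_n)\,\to\,\Pic(E_{n-1})
\]
are bijective.

Let $P$ be the identity component of the Picard scheme of $E$ over $k$. It is smooth of dimension $\dim_kH^1(E,\OO_E)$, and $P(k)\subseteq\Pic^0(Y)$, as $k$ is separably closed, see \cite[Chapters 8 and 9]{BLR}. For $\ell\neq p$, the \'etale group scheme $P[\ell]$ is therefore trivial. Hence, $P$ is unipotent and killed by a power of $p$. Then $P(k)=0$, and since $P(k)$ is dense, $P=0$. Thus, $H^1(E,\OO_E)=0$.

Next, fix $n\geq1$, set $A=H^0(E_{n-1},\OO_{E_{n-1}})$, and let $\delta\colon A\to N_n$ be the connecting map for $\OO_{E_n}\to\OO_{E_{n-1}}$. This is an $R$-linear derivation, and it factors through the finite $k$-algebra $\overline{A}=A/\mm A$. The connecting map for the sheaves of units is $a\mapsto a^{-1}\delta(a)$. It is surjective, because $\Pic(E_n)\to\Pic(E_{n-1})$ is injective. The same formula defines a homomorphism of algebraic $k$-groups from the unit group of $\overline{A}$ to the vector group $N_n$. Its kernel is a non-empty open subset of the linear subspace $\Ker(\delta)\subseteq\overline{A}$, so the dimension of its image is the rank of $\delta$. The image contains the dense set of $k$-points of $N_n$. Hence, $\delta$ is surjective.

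By induction, $H^1(E_n,\OO_{E_n})=0$ for all $n$, so $X$ is rational. Then, $\Cl(R)$ is finite by \cite[Proposition 17.1]{Lipman}, and thus trivial. In particular, the canonical module is free, that is, $R$ is Gorenstein.
\end{proof}

\section{Finite group schemes}\label{sec: groups}

In this section, we realise group schemes of the kind classified by Tate--Oort \cite{TateOort} and Raynaud \cite{Raynaud} as kernels of isogenies. For length $p$, this is a version of the Kummer--Artin--Schreier sequence of Sekiguchi, Oort, and Suwa \cite{SOS} that needs no roots of unity. We obtain the group laws by the method of Lubin and Tate \cite{LubinTate}.

\subsection{Group laws}
Let $r\in\{1,2\}$, and read indices modulo $r$. For $T=(T_1,\dots,T_r)$, we set
\[
 \Lambda:=\ZZ_p[a_i,b_i\mid 1\leq i\leq r]/(a_ib_i-p),\qquad \psi(T)_i:=T_i^p+a_iT_{i+1},
\]
and $\beta:=b_1\cdots b_r$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\ZZ^r$. We use the $\ZZ^r$-grading with
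\[
 \deg T_i=\deg T_i'=\varepsilon_i,\qquad \deg a_i=-\deg b_i=p\varepsilon_i-\varepsilon_{i+1}.
\]

\begin{Lemma}\label{lem: law}
There is a commutative $r$-dimensional formal group law $\Phi_b(T,T')$ over $\ZZ_p[b_1,\dots,b_r]$ with the following properties.
\begin{enumerate}
\item Over $\Lambda$, the map $\psi$ is a homomorphism from $\Phi_b$ to the law $\Phi_{b^p}$ obtained by replacing each $b_i$ with $b_i^p$.
\item The $i$-th components of $\Phi_b$ and of its inverse are homogeneous of degree $\varepsilon_i$, and they are polynomials modulo every power of $\beta$.
\item Modulo $b_j$, the $(j+1)$-th component of $\Phi_b$ is $T_{j+1}+T_{j+1}'$. If $r=2$, then modulo $b_j$, the $j$-th component is $T_j+T_j'$ plus a polynomial in $T_{j+1},T'_{j+1}$ without constant term.
\end{enumerate}
\end{Lemma}

\begin{proof}
We begin with $b_i=1$ and $a_i=p$. Write $\psi_0$ for the resulting map, and $\sigma$ for the shift $(\sigma T)_i=T_{i+1}$. Let $L\subseteq\ZZ^r$ be spanned by the $p\varepsilon_i-\varepsilon_{i+1}$.

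Given integers $n_1,\dots,n_s$, there is a unique $r$-tuple $\Theta$ of power series over $\ZZ_p$ in $T^{(1)},\dots,T^{(s)}$ that starts with $\sum n_jT^{(j)}$ and commutes with $\psi_0$. Indeed, suppose that $\Theta$ commutes with $\psi_0$ in orders less than $n$, where $n\geq2$. The error is divisible by $p$, since $\psi_0$ lifts Frobenius. Adding a tuple $\Delta$ of forms of order $n$ changes the error in order $n$ by
\[
 p\,(\sigma\circ\Delta-p^{n-1}\Delta\circ\sigma),
\]
and the operator in brackets is bijective. Substituting $\psi_0$ or $\sigma$ multiplies degrees in $\ZZ^r/L$ by $p$. So the same induction shows that $\Theta_i$ is homogeneous of degree $\varepsilon_i$ modulo $L$. By uniqueness, the series starting with $T+T'$ and $-T$ are a commutative formal group law $\Phi$ and its inverse.

Consider a monomial of degree $m\neq0$ in the $i$-th component of one of these series, and write $m-\varepsilon_i=\sum_jc_j(p\varepsilon_j-\varepsilon_{j+1})$ with $c_j\in\ZZ$. If $r=1$, then $(p-1)c_1=m-1$. If $r=2$, then
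\[
 (p^2-1)\,c_j\,=\,pm_j+m_{j+1}-\begin{cases}p&\text{if }i=j,\\ 1&\text{if }i=j+1.\end{cases}
\]
In both cases, $c_j>-1$, so $c_j\geq0$, and $c_j$ tends to infinity with $m$. We multiply the monomial by $\prod b_j^{c_j}$. This defines $\Phi_b$ and its inverse, and (2) holds. Solving $c_j=0$ gives (3).

Finally, $b_j\mapsto\lambda_j^p/\lambda_{j+1}$ and $a_j\mapsto p\lambda_{j+1}/\lambda_j^p$ embed $\Lambda$ into $\ZZ_p[\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}]$. Over this ring, with $\lambda$ acting diagonally, we have
\[
 \Phi_b=\lambda^{-1}\Phi(\lambda T,\lambda T'),\quad \Phi_{b^p}=\lambda^{-p}\Phi(\lambda^pT,\lambda^pT'),\quad \psi=\lambda^{-p}\psi_0(\lambda T).
\]
This proves the group axioms and (1).
\end{proof}

\subsection{The kernels}\label{subsec: kernels}
Let $\bH:=\Spec\Lambda[T]/(\psi(T))$. Its coordinate ring is free over $\Lambda$ on the monomials with all exponents less than $p$. The graded pieces of $\Lambda$ are free of rank at most one over $\ZZ_p$. Thus, the graded pieces of $\OO(\bH)$ and of $\OO(\bH)\otimes_\Lambda\OO(\bH)$ are finite $\ZZ_p$-modules, and on each of them the $\beta$-adic topology induces the $p$-adic one. By Lemma \ref{lem: law}(2), $\Phi_b$ and its inverse converge there. They make $\bH$ into a commutative finite group scheme of length $p^r$ over $\Lambda$, compatibly with the grading.

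Over a $\Lambda$-algebra in which $\beta$ is nilpotent, $\Phi_b$ and $\Phi_{b^p}$ are group laws on affine $r$-space, and $\psi$ is a finite flat homomorphism between them with kernel $\bH$. In particular, all fibres of $\psi$ are $\bH$-torsors.

\begin{Example}\label{ex: groups}
We need two specialisations to $\ZZ_p$.
\begin{enumerate}
\item For $r=1$ and $(a_1,b_1)=(1,p)$, the group scheme $\bH$ is \'etale. Over a strictly henselian ring, it becomes $\bC_p$.
\item For $r=2$ and $(a_1,b_1,a_2,b_2)=(1,p,p,1)$, we obtain the group scheme that we call $\bM$. By Lemma \ref{lem: law}(3) with $j=1$, the coordinate $T_2$ defines a surjection $\bM_{\FF_p}\to\balpha_p$ with kernel $\balpha_p$.
\end{enumerate}
Both satisfy the hypothesis of Lemma \ref{lem: split}.
\end{Example}

\section{Local torsors over double points}\label{sec: construction}

In this section, $(S,\nn,k)$ is a complete regular local ring of dimension three, $k$ is separably closed of characteristic $p>0$, and $X=\Spec R$ is a surface germ with $R=S/(f)$. Note that units of $S$ have $n$-th roots whenever $p\nmid n$.

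\subsection{Weights}
Let $x,y,z$ be a regular system of parameters of $S$, with positive integer weights $(w_x,w_y,w_z)$. Let $\Fil^n\subseteq S$ be the ideal generated by the monomials of weight at least $n$. The associated graded ring is the weighted polynomial ring $\gr S=k[\sx,\sy,\sz]$, so non-zero elements of $S$ have a weight and an initial form. The filtration does not change if we replace $x,y,z$ by elements of the same weights whose initial forms generate $\gr S$.

We write $f_0$ for the initial form of $f$. We call the weights \emph{adapted} if $f$ has weight $2w_z$ and $\sz^2$ occurs in $f_0$. In this case, $R/(x,y)=S/(x,y,z^2)$. Thus, $x,y$ is a regular sequence in $R$ and $z\notin(x,y)R$, and so
\begin{equation}\label{eq: class}
 0\,\neq\,\Bigl[\frac{z}{xy}\Bigr]\,\in\,H^1(U,\OO_U).
\end{equation}

\subsection{The main construction}

\begin{Proposition}\label{prop: key}
Assume that the weights are adapted, that $w_z=w_x+w_y-1$, and that
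\begin{enumerate}
\item[(a)] all weights are at least $p-1$,
\item[(b)] $p\in\Fil^p$, and
\item[(c)] $\sz^p\in(\sx^p,\sy^p,f_0)$ in $\gr S$.
\end{enumerate}
Then, $X$ has a local torsor under $\bC_p$ or $\bM$ that does not extend. Conditions (a), (b), and (c) hold if all weights are at least $p$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the weighted blow-up.}
Consider the Rees algebra $\bigoplus_{n\in\ZZ}\Fil^nt^{-n}\subseteq S[t^{\pm1}]$, with $\deg t=-1$, and let $\cR$ be its quotient by $ft^{-2w_z}$. We also write $\sx,\sy,\sz$ for $xt^{-w_x},yt^{-w_y},zt^{-w_z}\in\cR$. Since $f_0$ is a non-zero element of the domain $\gr S$, the element $t$ is a non-zero-divisor of $\cR$. We have
\[
 \cR_0=R,\qquad \cR[t^{-1}]=R[t^{\pm1}],\qquad \overline{\cR}:=\cR/t\cR=k[\sx,\sy,\sz]/(f_0),
\]
and $\sz^2\in(\sx,\sy)\cR$. Therefore,
\[
 \cX\,:=\,[(\Spec\cR\setminus V(\sx,\sy))/\GG_m]
\]
is the stack-theoretic Proj of the finitely generated $R$-algebra $\cR_{\geq0}$, and so it is proper over $X$. The open substack $t\neq0$ is $U$. The divisors $\cE_s=V(t^s)$ are cofinal among the thickenings of the closed fibre.

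For a graded $\cR$-module $M$, we set $\check H(M)=M_{\sx\sy}/(M_{\sx}+M_{\sy})$. This functor is right exact, and $\check H(M)_n$ is the first cohomology group of the $n$-th twist of the associated sheaf on $\cX$. A $k$-basis of $\check H(\overline{\cR})$ is given by the $\sx^{-i}\sy^{-j}\sz^l$ with $i,j\geq1$ and $l\in\{0,1\}$. The element $e:=\sz/(\sx\sy)$ has degree $-1$, and every other basis element has degree at most $-1-\min\{w_x,w_y,w_z\}$. By (a), we find
\begin{equation}\label{eq: vanishing}
 \check H(\overline{\cR})_{-1}=k\cdot e,\qquad \check H(\overline{\cR})_n=0\quad\text{for all }n>-p\text{ with }n\neq-1.
\end{equation}
Condition (c) says that $e^p=0$ in $\check H(\overline{\cR})_{-p}$. If all weights are at least $p$, then this group is zero and $\nn=\Fil^p$, which proves the last assertion.

\smallskip
\emph{Step 2: the choice of the group scheme.}
By (c), the class of $e^p$ in $\check H(\cR)_{-p}$ is divisible by $t$. Applying \eqref{eq: vanishing} in degrees $-p+1,\dots,-1$, we find $c\in R$ such that
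\begin{equation}\label{eq: c}
 e^p\,=\,c\,t^{p-1}e\qquad\text{in }\check H(\cR/t^p\cR).
\end{equation}
By (b), we have an element $\sfp:=pt^{-p}\in\cR_p$. We now choose $r$, a homomorphism $\Lambda\to\cR$, and an $r$-tuple $\xi$ of elements of $\cR_{\sx\sy}$.
\begin{itemize}
\item If $c$ is a unit, then we pick $\lambda\in R^\times$ with $\lambda^{p-1}c=-1$ and set
\[
 r=1,\qquad (a_1,b_1)=(t^{p-1},\,\sfp t),\qquad \xi=\lambda e.
\]
\item If $c\in\mm$, then $c\in t\cR$, so that both sides of \eqref{eq: c} vanish. We set
\[
 r=2,\qquad (a_1,b_1,a_2,b_2)=(t^p,\,\sfp,\,\sfp t^{p-1},\,t),\qquad \xi=(e,0).
\]
\end{itemize}
In both cases, $a_1$ and $b_r$ are divisible by $t$, and
\begin{equation}\label{eq: first}
 \psi(\xi)_1\,=\,0\qquad\text{in }\check H(\cR/t^p\cR).
\end{equation}
The map $\Lambda\to\cR$ is graded if we send $\varepsilon_1$ to $-1$ and, for $r=2$, $\varepsilon_2$ to $0$. Hence, $\bH_{\cR}$ descends to a finite group scheme $\cH$ over $\cX$. Its restriction to $U$ is obtained by setting $t=1$, so it is $\bC_p$ or $\bM$ by Example \ref{ex: groups}.

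\smallskip
\emph{Step 3: $\psi(\xi)$ is a coboundary.}
For $\ast\in\{\sx,\sy,\sx\sy\}$ and $s\geq1$, consider the $r$-tuples $h$ of homogeneous elements of $\cR_\ast/t^s\cR_\ast$ with $\deg h_1=-p$ and, for $r=2$, $\deg h_2=0$. By Lemma \ref{lem: law}(2), they form an abelian group under $\Phi_{b^p}$. Let $(P_\ast,\oplus)$ be the inverse limit of these groups over $s$. We claim that there are $g_\sx\in P_\sx$ and $g_\sy\in P_\sy$ with
\begin{equation}\label{eq: coboundary}
 g_\sx\,=\,g_\sy\oplus\psi(\xi)\qquad\text{in }P_{\sx\sy}.
\end{equation}

Since $t^p$ divides $b_r^p$, Lemma \ref{lem: law}(3) shows that $h\mapsto h_1\bmod t^p$ is additive. For $s\geq0$, let $P_\ast^s\subseteq P_\ast$ be the subgroup defined by
\[
 h_1\equiv0\bmod t^p\qquad\text{and}\qquad h\equiv0\bmod t^s.
\]
By \eqref{eq: first}, we can modify $\psi(\xi)$ by elements of $P_\sx$ and $P_\sy$ so that it lies in $P^0_{\sx\sy}$. The group law on $P^s_\ast/P_\ast^{s+1}$ is addition of coordinates. For $s\geq1$, this holds because the non-linear terms are divisible by $t^{2s}$. For $s=0$, it follows from Lemma \ref{lem: law}(3), as $h_1\equiv0\bmod t$. After division by $t^s$, the first coordinate ranges over $(\overline{\cR}_\ast)_{s-p}$ if $s\geq p$ and is zero otherwise. The second coordinate, if present, ranges over $(\overline{\cR}_\ast)_s$. Only non-negative degrees occur, so by \eqref{eq: vanishing} the map
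\[
 P_\sx^s\times P_\sy^s\,\to\,P^s_{\sx\sy}/P^{s+1}_{\sx\sy}
\]
is surjective for every $s\geq0$. The successive corrections converge, which proves \eqref{eq: coboundary}.

\smallskip
\emph{Step 4: the torsor.}
By Section \ref{subsec: kernels}, the fibres $\psi^{-1}(g_\sx)$ and $\psi^{-1}(g_\sy)$ define $\cH$-torsors over the two charts of $\cE_s$. Denote their coordinates by $T^\sx$ and $T^\sy$. By \eqref{eq: coboundary}, we can glue them via the graded isomorphism
\begin{equation}\label{eq: gluing}
 T^\sx\,=\,\Phi_b(T^\sy,\xi).
\end{equation}
We obtain a compatible system of $\cH$-torsors over the $\cE_s$. Coherent sheaves on the proper stack $\cX$ are equivalent to compatible systems of coherent sheaves on the $\cE_s$, by Grothendieck's existence theorem for stacks \cite[Theorem 1.4]{Olsson}. Thus, our system comes from a coherent $\OO_\cX$-algebra $\cA$ with an action of $\cH$. The locus where $\cA$ is locally free of rank $p^r$ and defines a torsor is open and contains the closed fibre. By properness, it is all of $\cX$. Let $V\to U$ be the restriction of this torsor.

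\smallskip
\emph{Step 5: $V$ does not extend.}
Modulo $t$, the gluing \eqref{eq: gluing} reads
\begin{equation}\label{eq: gluing mod t}
 T_1^\sx\,=\,T_1^\sy+\xi_1,
\end{equation}
and if $r=2$, then $T_2^\sx-T_2^\sy$ is a polynomial in $T_1^\sy$. Also, $T_1^p$ lies in the base ring modulo $t$, since $t$ divides $a_1$. Order the basis monomials $T_1^iT_2^j$ first by $j$ and then by $i$, where $j=0$ if $r=1$. Then, the transition matrix of $\cA|_{\cE_1}$ is unitriangular. As $\deg T_1=-1$ and $\deg T_2=0$, the sheaf $\cA|_{\cE_1}$ is an iterated extension of line bundles $\OO_{\cE_1}(i)$ with $i\geq0$.

By \eqref{eq: vanishing}, we get $H^1(\cE_1,\cA(n))=0$ for $n\geq0$. So multiplication by $t$ maps $H^1(\cX,\cA(n+1))$ onto $H^1(\cX,\cA(n))$ for $n\geq0$, and Serre vanishing gives $H^1(\cX,\cA)=0$. Therefore,
\[
 H^1(\cX,\cA(-1))\,\to\,H^1(\cE_1,\cA(-1))
\]
is injective. By \eqref{eq: gluing mod t}, the class of $e$ vanishes on the right, hence on the left. Restricting to $U$, we see that the non-zero class \eqref{eq: class} dies in $H^1(V,\OO_V)$. If $V$ extended to $X$, then $\OO_U$ would be a direct summand of $\cA|_U$, and this could not happen.
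\end{proof}

\begin{Example}\label{ex: E8}
Let $f=z^2+x^3+y^5$ and $p\leq5$, with weights $(10,6,15)$. Then, $\sz^p\in(\sx^p,\sy^p)$ holds already in $\cR$, and we can take $c=0$. Thus, there is a local $\bM$-torsor that does not extend.
\end{Example}

\subsection{Three exceptional families}
Condition (b) cannot always be arranged. The following lemmas cover the remaining cases. In all of them, $K$ has characteristic zero. Since $R$ is strictly henselian, a non-trivial local $\bC_p$-torsor never extends.

\begin{Lemma}\label{lem: cubic}
Let $p=3$, $\nn=(3,x,z)$, and $f=z^2+4x^3+27d^2$, where the residue class of $d$ is not a cube in $k$. Then, $X$ has a non-trivial local $\bC_3$-torsor.
\end{Lemma}

\begin{proof}
The polynomial $T^3+xT+d$ is irreducible modulo $\mm$, hence over $K$, and its discriminant is $z^2$. So it defines a cyclic cubic extension of $K$. At a point with non-trivial inertia, the polynomial becomes $(T-\tau)^3$. Then, $3\tau=0$ and $\tau^3=-d\neq0$, so that $3$, $x$, and $z$ vanish there. Hence, the extension is unramified over $U$.
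\end{proof}

\begin{Lemma}\label{lem: quadratic}
Let $p=2$, $\nn=(2,u,v)$, and $f=Au^2+2Buv+Cv^2+4D$. Assume that $A$ and $\Delta=B^2-AC$ are units, and that $AC$ is not a square in $R/2R$. Then, $X$ has a non-trivial local $\bC_2$-torsor.
\end{Lemma}

\begin{proof}
The unit $\Delta$ is not a square modulo $2$, so $K(\sqrt{\Delta})$ is a quadratic extension of $K$. It is unramified where $2\neq0$. With $l=Au+Bv$, we have $\Delta v^2=l^2+4AD$ in $R$. This is the discriminant of $T^2+lT-AD$, so the extension is also unramified where $v\neq0$. These two open sets cover $U$.
\end{proof}

The last construction is modelled on $2$-descent for the elliptic curve $u^2=v^3-4d^3$.

\begin{Lemma}\label{lem: quartic}
Let $p=2$, $\nn=(2,u,v)$, and $f=u^2-v^3+4d^3$ with $d\in S^\times$. Then, $X$ has a local $\bM$-torsor that does not extend.
\end{Lemma}

\begin{proof}
Let $N'=\ZZ_2[\varpi]$ with $\varpi^3=2$, and let $N\subset N'$ be the subring with basis $1,2\varpi,\varpi^2$. Let $\bT=(\Res_{N/\ZZ_2}\GG_m)/\GG_m$. This is the open subscheme of the projective plane of lines in $N$ on which the norm is invertible. Define $\bT'$ in the same way from $N'$. We have
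\[
 (\rho_0+\rho_1\varpi+\rho_2\varpi^2)^2=(\rho_0^2+4\rho_1\rho_2)+(\rho_0\rho_1+\rho_2^2)\,2\varpi+(\rho_1^2+2\rho_0\rho_2)\,\varpi^2.
\]
The three quadrics on the right have no common zero in $\mathbb{P}^2_{\ZZ_2}$. So they define a finite flat morphism of degree $4$ between the two planes, which restricts to an isogeny $\phi\colon\bT'\to\bT$.

On $\Ker(\phi)$, the coordinate $\rho_0$ is invertible. Setting $\rho_0=1$ and $(T_1,T_2)=(\rho_2,\rho_1)$ identifies $\Ker(\phi)$ with $\bM$ as a pointed scheme. The three non-zero geometric points of the generic fibre satisfy $T_1^3=-2$ and are Galois conjugate. Thus, both group laws give a Klein four-group, and there is only one such law on a pointed set of four elements. By flatness, $\Ker(\phi)\cong\bM$.

The element $\gamma=v-d\varpi^2\in N\otimes R$ has norm $v^3-4d^3=u^2$. Hence, $\phi^{-1}(\gamma)$ is an $\bM$-torsor over $\Spec R[1/u]$. The finitely many remaining points of $U$ lie in $\Spec R[1/2]$. Set $R'=N'\otimes R$. The ring $R'[1/2]$ is \'etale over $R[1/2]$, so it is regular of dimension one. In it, $u^2=\gamma\gamma'$, where
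\[
 \gamma'\,=\,v^2+vd\varpi^2+d^2\varpi^4\,\equiv\,3d^2\varpi^4\bmod\gamma
\]
is coprime to $\gamma$. So locally on $\Spec R[1/2]$, we can write $\gamma=\epsilon\rho^2$ with a unit $\epsilon$. Multiplication by $\rho$ identifies $\phi^{-1}(\epsilon)$ with $\phi^{-1}(\gamma)$ where $u\neq0$. Thus, our torsor extends to $U$.

Suppose that it extends to $X$. Since $\bT'$ is smooth, $H^1(X,\bT')=0$, and the extension is $\phi^{-1}(\epsilon)$ for some $\epsilon\in(N\otimes R)^\times$. Comparing over $K$, we find $\gamma=c\epsilon\rho^2$ with $c\in K^\times$ and $\rho\in N'\otimes K$. Taking norms shows that $c$ is a unit of $R$ times a square. So we may assume that $c=1$.

Now, $S'=N'\otimes S$ is regular with parameters $\varpi,u,v$. The hypersurface $R'=S'/(f)$ is normal, because $R'[1/2]$ is regular and $R'/\varpi R'=S/(2,u^2-v^3)$ is reduced. Hence, $\rho$ lies in the maximal ideal of $R'$, and $v=\epsilon\rho^2+d\varpi^2$ lies in its square. This is impossible, since $f\in(\varpi,u,v)^2$.
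\end{proof}

\section{Kleinian and non-Kleinian RDPs}\label{sec: RDP}

In this section, we prove Theorem \ref{thm: RDP}. Let $X$ be a complete RDP with $k$ separably closed of characteristic $p>0$. If $\qq$ is a minimal reduction of $\mm$, then $\mm^2=\qq\mm$ by rationality \cite[Corollary 5.4]{LipmanTeissier}, so the Gorenstein ring $R/\qq$ has length two. Thus, $R=S/(f)$ as in Section \ref{sec: construction}, with $f\in\nn^2\setminus\nn^3$.

\subsection{Preliminaries}
The following three lemmas are versions of classical facts, compare \cite[Sections 24 and 25]{Lipman} and \cite{CRMPST}.

\begin{Lemma}\label{lem: rational}
Adapted weights satisfy $w_z<w_x+w_y$.
\end{Lemma}

\begin{proof}
Let $Y$ be the normalised blow-up of $(x^{w_y},y^{w_x})$. On the intersection of its two affine charts, $x^{w_y}/y^{w_x}$ is a unit. By normality, every Laurent monomial in $x,y$ of non-negative weight is regular there. In $R$, we have an equation $z^2+Az+B=0$, where $A$ and $B$ are combinations of monomials in $x,y$ of weight at least $w_z$ and $2w_z$, respectively. If $w_z\geq w_x+w_y$, then dividing by $(xy)^2$ shows that $z/(xy)$ is regular on this intersection, too. So the class \eqref{eq: class} comes from $H^1(Y,\OO_Y)$. But this group vanishes by rationality \cite[Proposition 1.2]{Lipman}.
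\end{proof}

\begin{Lemma}\label{lem: normal form}
Fix weights, let $N$ be the weight of $f$, and let $F$ be a weighted homogeneous polynomial over $S$ that lifts $f_0$. Let $J\subset\gr S$ be generated by the partial derivatives of $f_0$. Assume that in weights greater than $N$, the ring $\gr S/J$ is spanned by powers of $\sy$. Then, after changing $x,y,z$ without changing their initial forms, we have
\[
 f\,=\,F(x,y,z)+cy^m,
\]
where $mw_y>N$ and $c$ is zero or a unit. If $\gr S/J$ vanishes in weights greater than $N$, then we can take $c=0$.
\end{Lemma}

\begin{proof}
Suppose that $f\equiv F(x,y,z)+Q(y)$ modulo $\Fil^n$ for some $n>N$, where the terms of the polynomial $Q$ have unit coefficients and weights strictly between $N$ and $n$. Write the class of the difference in $\gr_nS$ as $h_1\partial_\sx f_0+h_2\partial_\sy f_0+h_3\partial_\sz f_0$ plus a multiple of a power of $\sy$. Add lifts of the forms $h_1,h_2,h_3$ to $x,y,z$, and add a lift of the last term, if it is non-zero, to $Q$. By Taylor's formula, the congruence now holds modulo $\Fil^{n+1}$. This process converges, and in the limit, $Q(y)$ is zero or a unit times a power of $y$.
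\end{proof}

\begin{Lemma}\label{lem: Klein}
If $X$ is Kleinian, then $R=B^G$ for a regular local ring $B$ and a finite and linearly reductive group scheme $G$ that acts freely away from the closed point. The resulting local $G$-torsor does not extend. If $R$ is moreover factorial, then $X$ is of type $E_8$ and $G=\BI_{120}$.
\end{Lemma}

\begin{proof}
The ring $R$ is an algebra over $W=W(\overline{\FF}_p)$. There is a finite and linearly reductive $G\subset\SL_{2,W}$ such that $W[u,v]^G$ is generated by three forms with the single relation $F$. For $A_n$, we take $G=\bmu_{n+1}$. For $D_n$, we set $m=n-2$ and take the group scheme generated by $\bmu_{2m}$ and $(u,v)\mapsto(v,-u)$. Up to scaling, the three forms are $u^{2m}+v^{2m}$, $u^2v^2$, and $uv(u^{2m}-v^{2m})$. For $E_n$, we take the binary polyhedral groups, whose orders are prime to $p$. Here, the assertion over $\overline{\FF}_p$ can be found in \cite{Hashimoto,LS}. As invariants commute with base change, the relation over $W$ is a weighted homogeneous lift of $F\bmod p$. It becomes $F$ after completing the square and rescaling.

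Stabilisers of non-zero vectors in $\SL_2$ are unipotent, so $G$ acts freely outside the zero section. Map $W[u,v]^G$ to $R$ via $x,y,z$, and set $B=R\otimes_{W[u,v]^G}W[u,v]$. Then, $B^G=R$ and $\Spec B$ is a $G$-torsor over $U$. The ring $B$ is local of dimension two with maximal ideal $(u,v)$, so it is regular. It is not flat over the singular ring $R$, and thus the torsor does not extend.

In types $A_n$, $D_n$, $E_6$, and $E_7$, the element $F$ lies in $(x,y)$, $(y,z)$, $(x,z+\sqrt{-1}y^2)$, and $(x,z)$, respectively. This gives a prime of height one in $R$ with regular quotient. It is not principal, because $R$ is singular.
\end{proof}

\subsection{Strategy of proof}
In Theorem \ref{thm: RDP}, the implication (1) $\Rightarrow$ (2) is Lemma \ref{lem: Klein}. Complete regular local rings of dimension two are splinters, since their finite normal extensions are free, and direct summands of splinters are splinters. This gives (2) $\Rightarrow$ (3). Lemma \ref{lem: split} gives (3) $\Rightarrow$ (4).

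For (4) $\Rightarrow$ (1) and the last assertion, we show that either $X$ is Kleinian, or $p\leq5$ and one of the constructions of Section \ref{sec: construction} applies. Let $q$ be the quadratic initial form of $f$ for the weights $(1,1,1)$. Since $k$ is separably closed, we can choose the parameters such that one of the following holds:
\begin{enumerate}
\item[(A)] $q=\sx\sz+c\sy^2$ with $c\in k$,
\item[(B)] $p\geq3$ and $q=\sz^2$, or
\item[(C)] $p=2$ and $q$ is a linear combination of $\sx^2,\sy^2,\sz^2$.
\end{enumerate}
In Case (A), we have $\sx,\sz\in J$, so Lemma \ref{lem: normal form} applies. As $f$ is irreducible, we get $f=xz+\epsilon y^{n+1}$ with a unit $\epsilon$. Dividing by $\epsilon$ and rescaling $x$, we see that $X$ is Kleinian of type $A_n$.

\subsection{Odd residue characteristic}
Assume that we are in Case (B). The weights $(2,2,3)$ are adapted, and $f_0=\sz^2+g(\sx,\sy)$ for a cubic form $g$. After a linear change of $x,y$, there are three possibilities: $g=\sx^2\sy+c\sy^3$ if $g$ has a simple linear factor, or $p=3$ and $g=\alpha\sx^3+\alpha'\sy^3$ is irreducible, or $g=\alpha\sx^3$.

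\subsubsection{A simple factor}
Here, $J=(\sz,\sx\sy,\sx^2+3c\sy^2)$, and Lemma \ref{lem: normal form} applies. Since $z^2+x^2y$ does not define a normal ring, we get $f=z^2+x^2y+\epsilon y^{n-1}$ with a unit $\epsilon$ and $n\geq4$. Dividing by $\epsilon$ and rescaling $x$ and $z$, we see that $X$ is Kleinian of type $D_n$.

\subsubsection{An irreducible cubic}
Here, $p=3$, and Conditions (a) and (c) of Proposition \ref{prop: key} hold for the weights $(2,2,3)$. So we are done if $3\in\Fil^3$. Otherwise, $3$ has weight two, and we may take $y=3$. The ideal $\Fil^7$ is contained in $\nn\cdot(z^2,x^3,y^3)+(x^2y^2)+z\cdot(x,y)^2$. Completing the square in $z$, we obtain
\[
 f\,=\,A'z^2+Ax^3+27B+9Cx^2,
\]
where $A',A,B$ are units and $B/A$ is not a cube modulo $\nn$. With $x'=x+3C/A$, this becomes
\[
 f\,=\,A'z^2+Ax'^3+27B',\qquad B'/A\equiv B/A-(C/A)^3\bmod\nn.
\]
Multiplying by $4A^2$, using the parameter $Ax'$, and taking square roots of units, we reach the situation of Lemma \ref{lem: cubic} with $d^2=4A^2B'$.

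\subsubsection{A triple factor}
Here, $f\in z^2+\alpha x^3+\Fil^7$, where we lift $\alpha$ to zero or a unit. If $\alpha=0$, then the weights $(1,1,2)$ are adapted, contradicting Lemma \ref{lem: rational}. So $\alpha\neq0$. The weights $(4,3,6)$ are adapted, and Proposition \ref{prop: key} applies if $p=3$.

Let $p\geq5$. After rescaling $x$ and completing the square, the initial form for these weights is $\sz^2+\sx^3+c\sy^4$. If $c\neq0$, then we rescale $y$ to get $c=1$. The ring $\gr S/J$ vanishes in weights greater than $10$, so $X$ is Kleinian of type $E_6$ by Lemma \ref{lem: normal form}. If $c=0$, then listing the monomials of weight at least $13$ gives
\[
 f\,\in\,z^2+x^3+\gamma xy^3+\delta y^5+\nn\cdot(z^2,x^3)+(x^2y^2,\,xyz,\,y^3z,\,x^2z)
\]
with $\gamma,\delta\in S$.

If $\gamma$ is a unit, then we use the weights $(6,4,9)$ and rescale $y$ such that $f_0=\sz^2+\sx^3+\sx\sy^3$. Now, $\gr S/J$ vanishes in weights greater than $16$, and $X$ is Kleinian of type $E_7$.

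If $\gamma\in\nn$, then the weights $(10,6,15)$ are adapted, and Proposition \ref{prop: key} applies if $p=5$. Let $p\geq7$. Then, $\delta$ is a unit, for otherwise the weights $(2,1,3)$ would be adapted, contradicting Lemma \ref{lem: rational}. After rescaling, $f_0=\sz^2+\sx^3+\sy^5$. The ring $\gr S/J$ vanishes in weights greater than $28$, and $X$ is Kleinian of type $E_8$.

\subsection{Residue characteristic 2}
Assume that we are in Case (C). Note that $q$ is diagonal for every choice of parameters.

If $q$ is a multiple of the square of a linear form, then we may assume that it is a multiple of $\sz^2$, and Proposition \ref{prop: key} applies with weights $(2,2,3)$. If $2\in\nn^2$, then we order the parameters such that $\sz^2$ occurs in $q$, and Proposition \ref{prop: key} applies with weights $(1,1,1)$.

So assume that $q$ is not a multiple of a square and that $\nn=(2,u,v)$. Since $\nn^3\subseteq(u^2,2uv,v^2,4)$, we can write
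\[
 f\,=\,Au^2+2Buv+Cv^2+4D.
\]
The residue classes of $A,C,D$ are the coefficients of $q$, so at least two of them are non-zero. We may assume that $A$ is a unit. If $AC$ is not a square modulo $\nn$, then $B^2-AC$ is a unit and Lemma \ref{lem: quadratic} applies. Otherwise, adding a multiple of $v$ to $u$, we can achieve $C\in\nn$. Then, $D$ is a unit. Write $C=C_1v+l$ with $l\in(2,u)$. There are three cases.

\begin{enumerate}
\item $C_1\in\nn$. We set $(x,y,z)=(2,v,u)$ with weights $(2,1,2)$. These are adapted, and $f_0$ is a non-zero multiple of $\sz^2$ modulo $(\sx^2,\sy^2)$. So Proposition \ref{prop: key} applies.

\item $C_1$ and $B$ are units. Then, $B^2-AC$ is a unit. The element $AC$ lies in $\mm$ but not in $2R+\mm^2$, so it is not a square in $R/2R$. Thus, Lemma \ref{lem: quadratic} applies.

\item $C_1$ is a unit and $B\in\nn$. Set $I=\nn\cdot(u^2,4)$. Since $2Buv\in I+(2uv^2)$, we may assume that $B=0$ after changing $A$, $D$, and $l$. We have $l^2\in(u^2,4)$. So with $v'=v+l/(3C_1)$, we find $Cv^2\equiv C_1v'^3$ modulo $I$, and thus $f=A'u^2+C_1v'^3+4D'$ with units $A',D'$. Dividing by $A'$ and taking cube roots of units, we reach the situation of Lemma \ref{lem: quartic}.
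\end{enumerate}
This completes the proof of Theorem \ref{thm: RDP}. \qed

\subsection{Splinters}
We now drop the assumption that $X$ is an RDP. The passage to the canonical cover below follows \cite{CR,CRMPST}.

\begin{Corollary}\label{cor: splinters}
Let $X$ be a complete surface germ with separably closed residue field of characteristic $p>0$. Then, $R$ is a splinter if and only if $X$ is the quotient of a regular or Kleinian germ by an action of some $\bmu_n$ that is free away from the closed point.
\end{Corollary}

\begin{proof}
Such a quotient is a direct summand of a splinter. Conversely, let $R$ be a splinter. Complete splinters of positive residue characteristic are normal and pseudo-rational \cite[Section 6]{BMP}. So $X$ is rational, and $\omega_R$ has finite order $n$ in $\Cl(R)$. The canonical cover $R_1=\bigoplus_{i=0}^{n-1}\omega_R^{(i)}$ is a $\bmu_n$-torsor over $U$. Let $\tau\colon R_1\to R$ be the projection. Since $\omega_R^{(i)}$ is not invertible for $0<i<n$, the ring $R_1$ is local with maximal ideal $\tau^{-1}(\mm)$. Checking over $U$, we see that $\tau$ freely generates the $R_1$-module $\Hom_R(R_1,R)$ and that $\Hom_R(R_1,\omega_R)\cong R_1$. So $R_1$ is Gorenstein.

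Let $R_1\subseteq B$ be a finite extension. An $R$-linear splitting $B\to R$ has the form $\tau\circ\rho$ for an $R_1$-linear map $\rho\colon B\to R_1$. As $\tau(\rho(1))=1$, the element $\rho(1)$ is a unit. Hence, $R_1$ is a splinter. It is therefore regular or an RDP, and Theorem \ref{thm: RDP} applies.
\end{proof}

\section{Detecting regularity}\label{sec: Mumford}

In this section, we prove the main theorem and spell it out for germs over a field.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The implication (1) $\Rightarrow$ (2) is Lemma \ref{lem: free}. For the converse, Lemma \ref{lem: descent} allows us to replace $R$ by the completion of its strict henselisation. If $p=0$, then $R$ is a complete algebra over the algebraically closed field $k$, and (2) implies that $U$ has trivial \'etale fundamental group. Then, $X$ is regular by Flenner's theorem \cite{Flenner}.

Let $p>0$. Assume that $X$ is singular and that the local torsors under the listed group schemes extend. By Proposition \ref{prop: class}, $X$ is a factorial RDP. By Theorem \ref{thm: RDP}, it is Kleinian. By Lemma \ref{lem: Klein}, it is of type $E_8$, so that $p\geq7$, and it has a local $\BI_{120}$-torsor that does not extend. This is a contradiction.
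\end{proof}

Over a perfect field, Condition (2) below is the triviality of the local Nori fundamental group scheme of \cite{EV}. Thus, the following removes the perfectness hypothesis from \cite[Theorem 7.11]{LMM}, with the class group of the strict henselisation in place of the reduced local Picard scheme.

\begin{Corollary}\label{cor: fields}
Let $k$ be any field of characteristic $p>0$, and let $R$ be a complete and normal local $k$-algebra of dimension two with residue field $k$. Then, the following are equivalent:
\begin{enumerate}
\item $R$ is regular.
\item Every local torsor under a finite $k$-group scheme extends to $X$.
\item $R$ is F-injective, $\Cl(R^{\mathrm{sh}})$ is trivial, and the punctured spectrum of $R^{\mathrm{sh}}$ is simply connected.
\end{enumerate}
\end{Corollary}

\begin{proof}
It is clear that (1) implies (2) and (3). Assume that $R$ is singular. The group schemes listed in Theorem \ref{thm: main} are now defined over $\FF_p$. By that theorem and Lemma \ref{lem: descent}(1), $X^{\mathrm{sh}}$ has a local torsor under one of them, say $G$, that does not extend. By Lemma \ref{lem: descent}(2), $X$ has one under $\Res_{k'/k}G_{k'}$ for a finite separable extension $k'$ of $k$. So (2) fails.

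If $G=\bmu_\ell$, then $\Cl(R^{\mathrm{sh}})\neq0$ by the Kummer sequence. If $G$ is constant, then the punctured spectrum of $R^{\mathrm{sh}}$ is not simply connected. If $G=\bM$, then the flat local cohomology group $H^2_\mm(X^{\mathrm{sh}},\bM)$ is non-zero, and by Example \ref{ex: groups}, so is $H^2_\mm(X^{\mathrm{sh}},\balpha_p)$. The latter is the kernel of Frobenius on $H^2_\mm(R^{\mathrm{sh}})=H^2_\mm(R)\otimes_kk^{\mathrm{sep}}$. Injectivity of a $p$-linear map is preserved by separable algebraic extensions, so $R$ is not F-injective. In each case, (3) fails.
\end{proof}

\begin{Remark}
Normality and dimension two are both needed in Theorem \ref{thm: main}, already over $\mathbb{C}$. The product of a cuspidal curve with a line is universally homeomorphic to a smooth surface, and the punctured spectrum of a hypersurface singularity of dimension at least three is simply connected.
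\end{Remark}

\end{document}
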